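# Compressed sensing quantum state tomography for qudits: A sharp threshold for Heisenberg-Weyl observables and a logarithmic separation from the Gell-Mann basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compressed sensing quantum state tomography (CS-QST) reconstructs a state of rank $r$ and dimension $d$ from randomly selected expectation values. Its standard guarantee uses $O(rd\log^2 d)$ observables. Simulations for qudits indicate that the Heisenberg-Weyl observable (HWO) basis is more efficient than the generalized Gell-Mann (GGM) basis. We determine the exact asymptotic cost of the HWO basis for random states of rank $r=d^{o(1)}$. With $(6+\varepsilon)rd$ random observables, trace-norm minimization recovers the state exactly and stably. With $(6-\varepsilon)rd$, another state has the same data. The same threshold holds for Pauli observables. For a random pure state of $N$ qudits, the GGM basis reaches any fixed fidelity below one with $O(d)$ observables, but exact recovery needs at least $(2^{-N}-o(1))d\log d$.

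## I. Introduction

Quantum state tomography infers a density matrix from measurement data. A general state of dimension $d$ has $d^2-1$ parameters, whereas a state of low rank $r$ has about $2rd$. Gross *et al.* [1] showed that $O(rd\log^2d)$ random Pauli expectation values suffice for reconstruction, and Gross [2] extended this to bases of bounded coherence. Liu [3] proved a guarantee for all rank-$r$ states at once with $O(rd\log^6d)$ observables. Kalev *et al.* [4] explained how positivity alone can enforce uniqueness. For the related problem of sampling matrix entries, the bound has recently been reduced to one logarithm [5].

To our knowledge, all earlier guarantees for random Pauli or HWO sampling contain a logarithm. Stabilizer states require one [2], but they are not typical states.

Exact thresholds are known for Gaussian measurements [6,7], where the value for complex Hermitian matrices of small rank is $6rd$. Universality theorems extend Gaussian thresholds to measurement vectors with independent entries [8] or subexponential tails [9]. Pauli and HWO sampling has neither property uniformly in $d$, and the stabilizer example shows that the Gaussian value cannot hold for every state.

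For qudits, Kakihara, Yamamoto and Marmorini [10] compared the GGM and HWO bases numerically on random pure states of two qudits with up to 15 levels. They found that HWO performs better as the dimension grows. They also found that the cost of reaching 95% fidelity appears closer to $d$ than to $d\log^2d$.

In this paper, we prove that for random states the HWO and Pauli bases have a sharp threshold at $6rd$. This removes every logarithm and identifies the constant. We also prove that the cost of a fixed fidelity is $O(d)$ in both qudit bases, while the ratio of their costs for exact recovery diverges.

The main step concerns the spectrum of a sum of sampled observables. Sums with independent terms are treated in Refs. [11,12]. Our coefficients solve a regression on the whole sample, so we prove a Gaussian comparison that allows for this dependence.

Section II describes the bases and their coherence. Section III states the results, and Sec. IV summarizes them. The proofs are in the Appendix.

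## II. Quantum state tomography for qudits

### A. Operator bases

Consider $N$ qudits with $k$ levels, so that $d=k^N$. We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the spectral, trace and Frobenius (or Euclidean) norms. We set $\langle X,Y\rangle=\operatorname{Tr}X^\dagger Y$ and $\operatorname{tr}=d^{-1}\operatorname{Tr}$. Logarithms are natural.

An observable basis consists of Hermitian matrices $W_0=I,W_1,\dots,W_{d^2-1}$ with $\operatorname{tr}W_aW_b=\delta_{ab}$. If $\mathbb E_a$ denotes the uniform average over labels, then

$$\mathbb E_a\langle X,W_a\rangle\langle W_a,Y\rangle=\frac{\langle X,Y\rangle}{d},\qquad \sum_aW_aXW_a=d(\operatorname{Tr}X)I.\tag{1}$$

### B. Two bases for qudit systems

Both bases consist of tensor products of single-qudit operators.

#### 1. Generalized Gell-Mann basis

The factors are the identity and $\sqrt{k/2}$ times the matrices

$$|j\rangle\langle j'|+|j'\rangle\langle j|,\qquad -i|j\rangle\langle j'|+i|j'\rangle\langle j|\qquad(0\le j<j'<k),$$

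$$\sqrt{\tfrac{2}{(l+1)(l+2)}}\Big(\sum_{j\le l}|j\rangle\langle j|-(l+1)|l+1\rangle\langle l+1|\Big)\qquad(0\le l\le k-2).$$

#### 2. Heisenberg-Weyl observable basis

Let $\mathcal C|j\rangle=e^{2\pi ij/k}|j\rangle$ and $\mathcal S|j\rangle=|j+1\bmod k\rangle$. The factors are [13]

$$W=\tfrac{1+i}{2}D+\tfrac{1-i}{2}D^\dagger,\qquad D=e^{-i\pi ll'/k}\mathcal C^l\mathcal S^{l'}\qquad(0\le l,l'<k).$$

For $k=2$ this is the Pauli basis.

### C. Coherence

We call a sequence of bases with $d\to\infty$ *admissible* if there are constants $\nu,c_0>0$ such that, for large $d$ and every state $\tau$,

$$\max_a\|W_a\|^2\le\nu,\qquad \mathbb E_a\big|\operatorname{Tr}\tau(W_a^2-I)\big|^2\le d^{-c_0}.\tag{2}$$

The first condition is the coherence condition of Ref. [2].

The HWO basis is admissible for fixed $N$ and $k\to\infty$. Indeed, each factor satisfies $W^2=I+\frac i2(D^2-D^{\dagger2})$, so we may take $\nu=2^N$. Moreover, $W_a^2-I$ is a sum of $3^N-1$ terms. Up to a coefficient of modulus at most one, each term is a Weyl operator on some $j\ge1$ qudits, with labels $\pm2(l,l')$. Doubling is at most four-to-one on each qudit. Parseval's identity for the reduced state therefore bounds the mean square of the term's expectation value by $(4/k)^j$. This gives Eq. (2) with $c_0=1/(2N)$.

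For $k=2$ and $k=4$ we have $D^4=I$, hence $W_a^2=I$. These two bases are thus also admissible as $N\to\infty$.

## III. Recovery thresholds

### A. Ginibre ensemble

The target $\rho$ is a rank-$r$ state whose support is Haar distributed. Its nonzero eigenvalues are arbitrary. This includes the states $\Gamma\Gamma^\dagger/\operatorname{Tr}\Gamma\Gamma^\dagger$ of Ref. [10], where $\Gamma$ is a $d\times r$ complex Gaussian matrix.

### B. Setup and procedure

Independently of $\rho$, we choose a uniformly random set $\Omega$ of $m$ labels. The data are $\mathcal A\rho=(\operatorname{Tr}W_a\rho)_{a\in\Omega}$. The reconstruction solves

$$\min\|\tau\|_1\quad\text{subject to}\quad\tau=\tau^\dagger,\quad\mathcal A\tau=\mathcal A\rho.\tag{3}$$

"With high probability" (w.h.p.) means with probability tending to one as $d\to\infty$.

### C. Main results

#### 1. Heisenberg-Weyl and Pauli observables

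**Theorem 1.** *Let the basis be admissible, let $r=d^{o(1)}$, and fix $\varepsilon>0$. The following hold w.h.p.*

*(a) If $m\ge(6+\varepsilon)rd$, every Hermitian $\tau$ satisfies*

$$\|\tau-\rho\|_1\le d^{o(1)}\big[\|\mathcal A(\tau-\rho)\|_2+(\|\tau\|_1-1)_+\big].\tag{4}$$

*In particular, $\rho$ is the unique solution of (3) and the only state with its data.*

*(b) If $m\le(6-\varepsilon)rd$, some full-rank state has the same data as $\rho$.*

*(c) If $r=1$ and $m\le(4-\varepsilon)d$, some state $\tau$ with $\|\tau\|=O(1/d)$ has the same data as $\rho$. Its fidelity with $\rho$ is $O(1/d)$.*

Equation (4) covers noisy data. If the error vector has norm at most $e$ and the constraint in (3) is relaxed to that tolerance, the trace-norm error is at most $d^{o(1)}e$.

The theorem also compares different ways of realizing a given Hilbert space dimension. Many qubits, many four-level systems, and a fixed number of large qudits all have the same leading cost in the HWO basis.

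#### 2. Gell-Mann observables

**Theorem 2.** *Use the GGM basis with $N$ fixed and $k\to\infty$. Let $\rho=|\psi\rangle\langle\psi|$ be Haar random, and fix $\varepsilon\in(0,1)$. There are $b,C_0>0$, depending only on $N$ and $\varepsilon$, with the following properties.*

*(a) If $d\le m\le(1-\varepsilon)2^{-N}d\log d$, then w.h.p. some pure state $\psi'$ has the same data and*

$$1-|\langle\psi|\psi'\rangle|^2\ge b\,e^{-(1+\varepsilon)2^Nm/d}.$$

*(b) If $m\ge C_0d$ and $k$ is large, then with probability at least $1-\varepsilon$ every state $\tau$ with the same data has $\langle\psi|\tau|\psi\rangle\ge1-\varepsilon$.*

To compare the bases, let $m_F$ be the least $m$ such that, with probability at least $0.9$, every state matching the data of a random pure target has fidelity at least $F$. This is a noiseless, algorithm-independent counterpart of $m_{95\%}$ in Ref. [10]. For fixed $N$, the theorems give:

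| Basis | Fixed $F\in(0,1)$ | $F=1$ |
|---|---|---|
| HWO | $(4-o(1))d\le m_F\le(6+o(1))d$ | $m_1=(6+o(1))d$ |
| GGM | $m_F=O(d)$, with a coefficient that diverges as $F\to1$ | $m_1\ge(2^{-N}-o(1))d\log d$ |

## IV. Summary

Random HWO and Pauli observables determine a typical low-rank state at exactly the Gaussian threshold $6rd$. GGM observables have linear cost at fixed fidelity, but lose at least a logarithmic factor for exact recovery of pure states.

These results are asymptotic, and they count observables rather than copies of the state. We have not determined the exact GGM threshold. We have also not treated the HWO basis at fixed $k\notin\{2,4\}$ with $N\to\infty$.

## V. Appendix

### A. Conventions and tools

We write $A\lesssim B$ for $A\le d^{o(1)}B$ with a deterministic factor. The positive constants $c,C$ may change from line to line.

It is convenient to let $\Omega$ be a list of independent uniform labels whose length is Poisson with mean $m=d^{1+o(1)}$. Sums over $\Omega$ and the map $\mathcal A$ then count multiplicities. W.h.p. the list has $(1+o(1))m$ distinct labels, omits the label $0$, and contains no label three times. Given its size, the set of distinct labels is uniform. All our conclusions are monotone in that set, so they transfer to the model of Sec. III after an arbitrarily small relative change of $m$.

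For a function $f$ of $\Omega$, let $f^{+a}$ be its value after adding the label $a$. The Mecke formula and the Poincaré inequality [14] state that

$$\mathbb E\sum_{a\in\Omega}f_a=m\,\mathbb E\,\mathbb E_af_a^{+a},\qquad \operatorname{Var}f\le m\,\mathbb E\,\mathbb E_a|f^{+a}-f|^2.\tag{5}$$

We use four further published results.

**(T1)** [15] Let $X=\sum_i\gamma_iA_i$ be an $n_1\times n_2$ matrix with independent standard Gaussians $\gamma_i$. Put $\varsigma^2=\max(\|\sum A_iA_i^\dagger\|,\|\sum A_i^\dagger A_i\|)$. Then $\Pr(\|X\|\ge t)\le(n_1+n_2)e^{-t^2/2\varsigma^2}$.

**(T2)** [16, Corollary 2.2, Lemma 2.5, Theorem 2.8] Suppose also that the $A_i$ are Hermitian of size $d$, and put $v^2=\sup_{\|M\|_2\le1}\sum_i|\operatorname{Tr}A_iM|^2$. Then, for $\operatorname{Im}\zeta>0$,

$$\mathbb E\|X\|\le2\varsigma+C\sqrt{v\varsigma}\,(\log d)^{3/4},\qquad \|\mathbb E(X-\zeta)^{-1}-G_{\rm free}(\zeta)\|\le\frac{v^2\varsigma^2}{(\operatorname{Im}\zeta)^5}.$$

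Here $G_{\rm free}$ is the matrix-valued expectation of the resolvent of $X_{\rm free}=\sum A_i\otimes s_i$, where the $s_i$ are free standard semicircular elements.

**(T3)** [3, Theorem 2.1] Draw $M=t\nu d\log^6d$ independent labels, with $t\ge C$. Except with probability $Ce^{-ct}$, every rank-one $X$ satisfies $\|\mathcal AX\|_2\le\frac32\sqrt{M/d}\,\|X\|_2$.

**(T4)** [17] Let $x\in\mathbb R^p$ have second-moment matrix $\Sigma$ and satisfy $(\mathbb E\langle u,x\rangle^4)^{1/2}\le h\langle u,\Sigma u\rangle$ for all $u$. The empirical second-moment matrix of at least $Ch^2(p+\log(2/\delta))$ independent copies dominates $\Sigma/2$ with probability at least $1-\delta$.

Let $L=\sup\|\mathcal AX\|_2/\|X\|_1$, taken over Hermitian $X$. Then

$$\Big\|\sum_{a\in\Omega}x_aW_a\Big\|\le L\|x\|_2\quad(x\text{ real}),\qquad \mathbb EL^p\lesssim1\quad(p\text{ fixed}).\tag{6}$$

The first statement is duality. For the second, extend the list to length $\lceil(m+d)\log^8d\rceil$ and apply (T3). The failure probability decays faster than any power of $d$, and on that event we use $L^2\le\nu\,\#\Omega$.

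### B. Properties of a random support

Let $P$ project onto the support of $\rho$, and let $\Pi=I-P$. Let $T$ be the real space of Hermitian $X$ with $\Pi X\Pi=0$. It has dimension $n=2rd-r^2$, and its elements have rank at most $2r$. Decompose

$$W_a=t_a+V_a,\qquad t_a\in T,\quad V_a=\Pi W_a\Pi.$$

Then $\|t_a\|_2^2\le2r\nu$. By Eq. (1), $\mathbb E_a\,t_a\langle t_a,\cdot\rangle=I_T/d$.

**Lemma 1.** *W.h.p. over $P$, all $X\in T$ and all symmetric operators $M$ on $T$ satisfy*

$$\mathbb E_a\langle t_a,X\rangle^4\lesssim d^{-2}\|X\|_2^4,\qquad \operatorname{Var}_a\langle t_a,Mt_a\rangle\le d^{-c}\|M\|^2.\tag{7}$$

*Proof.* Let the support be spanned by independent complex Gaussian vectors $g_1,\dots,g_r$ of covariance $I/d$, and put $\Gamma=(g_1,\dots,g_r)$. W.h.p. $\Gamma^\dagger\Gamma\succeq I/2$. Since $t_a=W_aP+PW_a-PW_aP$, we then have $t_a=\mathcal J(W_a\Gamma)$. Here $\mathcal J$ is a real-linear map into $T$, of norm $O(1)$, that does not depend on $a$.

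Consider the $2r^2$ matrices with columns

$$(W_ag_i\otimes W_ag_j)_a\qquad\text{or}\qquad(W_ag_i\otimes\overline{W_ag_j})_a,$$

each with its expectation subtracted. We claim that w.h.p. all have norm $\lesssim1$.

First take $i\ne j$ and condition on $g_j$. The first matrix is then a complex Gaussian series with coefficients $A_l=d^{-1/2}(W_ae_l\otimes W_ag_j)_a$. Orthogonality and Eq. (1) give

$$\sum_lA_l^\dagger A_l=\operatorname{diag}_a\|W_ag_j\|_2^2,\qquad \sum_lA_lA_l^\dagger=\frac1d\sum_aW_a^2\otimes W_ag_jg_j^\dagger W_a\preceq\nu\|g_j\|_2^2I.$$

By (T1), its expected norm is $O(\sqrt{\log d})$. The conjugated version is treated in the same way.

The case $i=j$ reduces to this one. For a real-bilinear $B$ and an independent copy $g'$ of $g$, Jensen's inequality and a rotation of $(g,g')$ by $\pi/4$ give

$$\mathbb E\|B(g,g)-\mathbb EB(g,g)\|\le\mathbb E\|B(g,g)-B(g',g')\|\le2\,\mathbb E\|B(g,g')\|.$$

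Markov's inequality, applied to the sum of the $2r^2$ norms, proves the claim.

The matrices of the first kind have mean zero. Testing them against $u\otimes u$ gives $\sum_a|\langle u,W_ag_i\rangle|^4\lesssim\|u\|_2^4$ for every $u$. Now $\langle t_a,X\rangle=\operatorname{Re}\sum_i\langle u_i,W_ag_i\rangle$ with $\|u_i\|_2=O(\|X\|_2)$, so the first bound follows.

Similarly, $\langle t_a,Mt_a\rangle$ is the real part of a sum of pairings of the uncentered columns with $d\times d$ matrices. These matrices have spectral norm $O(\|M\|)$, hence Frobenius norm $O(\sqrt d\|M\|)$. The centered columns therefore contribute a mean square $\lesssim\|M\|^2/d$.

The subtracted expectations contribute $\operatorname{tr}(M'W_a^2)$ for a Hermitian $M'$ with $\|M'\|\lesssim\|M\|$. Apply Eq. (2) to the positive and negative parts of $M'/d$. This shows that $\operatorname{tr}(M'W_a^2)-\operatorname{tr}M'$ has mean square at most $d^{-c}\|M\|^2$. ∎

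In Appendices C–G we fix a support satisfying Eq. (7).

### C. The regression coefficients

We use a regularized form of the least-squares certificate of Ref. [6]. Let $m=\alpha rd$ with $\alpha$ fixed. Two cases are treated together.

- **Case I.** Here $\alpha>2$, and $\eta\to0$ is positive and deterministic with $\eta^{-1}\lesssim1$. Put
$$S=\sum_{a\in\Omega}t_a\langle t_a,\cdot\rangle,\qquad R=(S+\eta)^{-1},\qquad\phi=RP\in T.$$
- **Case II**, used only for Theorem 1(c). Here $r=1$ and $\alpha>0$. Put $R=0$ and $\phi=P$.

For all labels $a,b$, sampled or not, define

$$y_a=\langle t_a,\phi\rangle,\qquad K_{ab}=\langle t_a,Rt_b\rangle,\qquad q_a=K_{aa},\qquad z_a=\frac{y_a}{1+q_a}.$$

The Sherman–Morrison formula gives the following identities, which are trivial in Case II:

$$\phi^{+a}=\phi-z_aRt_a,\qquad y_a^{+a}=z_a,\qquad K_{ab}^{+b}=\frac{K_{ab}}{1+q_b}.\tag{8}$$

The first bound in Eq. (7) is uniform in $X$. Hence, for every $\Omega$ and every $b$,

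$$\mathbb E_ay_a^4\lesssim d^{-2},\qquad\mathbb E_aK_{ab}^4\lesssim d^{-2},\qquad\max_a|K_{ab}|\lesssim1.\tag{9}$$

Finally, set $q=\mathbb E\,\mathbb E_aq_a$, $\kappa=1/(1+q)$, $\sigma^2=m\kappa^2\|\phi\|_2^2/d$ and $\bar\sigma^2=\mathbb E\sigma^2$.

**Lemma 2.** *The quantities $\mathbb E\,\mathbb E_a|q_a-q|^4$, $\operatorname{Var}\sigma^2$ and $\operatorname{Var}\operatorname{Tr}\phi$ are at most $d^{-c}$. Moreover, $\bar\sigma\to\sigma_0$ and $\mathbb E\operatorname{Tr}\phi\to\theta$, where*

$$\sigma_0^2=\theta=\frac1{\alpha-2}\quad\text{(Case I)},\qquad\sigma_0^2=\alpha,\ \ \theta=1\quad\text{(Case II)}.$$

*Proof.* Case II is immediate. Case I follows the usual resolvent derivation of the Marchenko–Pastur law.

Note that $\operatorname{Tr}\phi=\langle P,\phi\rangle$ and $\mathbb E_aq_a=\operatorname{Tr}_TR/d$. Adding a label $a$ changes $\operatorname{Tr}_TR/d$ by at most $1/(\eta d)$. It changes $\operatorname{Tr}\phi$ by $-z_ay_a$, and it changes $\|\phi\|_2^2$ by $-2z_a\langle R\phi,t_a\rangle+z_a^2\|Rt_a\|_2^2$.

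By Eq. (7), each increment has mean square $\lesssim d^{-2}$. By Eq. (5), the three variances are $\lesssim1/d$. Together with the second bound in Eq. (7) and $0\le q_a\lesssim1$, this proves the first assertion.

Next take the trace of $(S+\eta)R=I_T$, and pair $(S+\eta)\phi=P$ with $P$ and with $\phi$. Apply the Mecke formula. Then replace $1/(1+q_a)$ by $\kappa$, using Hölder's inequality and Eq. (7). The results are

$$\frac nm=\frac{\eta dq}{m}+1-\kappa+O(d^{-c}),$$

$$r=\Big(\eta+\frac{m\kappa}{d}\Big)\mathbb E\operatorname{Tr}\phi+O(d^{-c}),\qquad \mathbb E\operatorname{Tr}\phi=\Big(1+\frac{\eta d}{m\kappa^2}\Big)\bar\sigma^2+O(d^{-c}).$$

Since $n/m\to2/\alpha<1$, the first equation bounds $\kappa$ away from zero. Thus $q=O(1)$, and the same equation gives $\kappa\to1-2/\alpha$. The other two equations give the stated limits. ∎

### D. Gaussian comparison

With independent standard Gaussians $\gamma_b$, define

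$$H=\sum_{a\in\Omega}y_aV_a,\qquad \Xi X=\frac{\kappa\sqrt m}{d}\sum_{b=0}^{d^2-1}\gamma_b\langle t_b,X\rangle V_b,\qquad H'=\Xi\phi.$$

The matrix $H'$ is Gaussian given $\Omega$, and it involves all $d^2$ labels.

**Proposition 3.** *Let $\Phi$ be a real $C^3$ function on Hermitian matrices. Suppose that $|\Phi^{(j)}[X_1,\dots,X_j]|\lesssim\prod_i\|X_i\|$ for $j=1,2,3$, uniformly in the base point. Then $|\mathbb E\Phi(H)-\mathbb E\Phi(H')|\le d^{-c}$.*

*Proof.* A linear functional with $|\Lambda(X)|\le B\|X\|$ has the form $\langle M,\cdot\rangle$ with $\|M\|_2\le\|M\|_1\le B$. Since $\Pi M\Pi$ is orthogonal to $T$, Eq. (1) gives

$$\mathbb E_a\Lambda(V_a)^2\le B^2/d,\qquad\mathbb E_a\langle t_a,X\rangle\Lambda(V_a)=0\quad(X\in T).\tag{10}$$

*Step 1: interpolation.* For $s\in[0,\pi/2]$, let $u=\sin s$ and $w=\cos s$. Put

$$\mathcal L=u\sum_{b\in\Omega}V_b\langle t_b,\cdot\rangle+w\,\Xi,\qquad H_s=\mathcal L\phi=uH+wH'.$$

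Derivatives of $\Phi$ are evaluated at $H_s$ unless indicated. Gaussian integration by parts gives

$$\mathbb E\Phi'[H']=wQ,\qquad Q=m\kappa^2\,\mathbb E\,\mathbb E_a\,y_a^2\Phi''[V_a,V_a].$$

Since $\frac{d}{ds}\mathbb E\Phi(H_s)=w\,\mathbb E\Phi'[H]-u\,\mathbb E\Phi'[H']$, it suffices to prove, uniformly in $s$, that

$$\mathbb E\Phi'[H]=uQ+O(d^{-c}).\tag{11}$$

*Step 2: adding one label.* By Eq. (8),

$$\Delta_a:=H_s^{+a}-H_s=z_a(uV_a-\mathcal LRt_a).\tag{12}$$

Thus $\|\Delta_a\|\le\ell|y_a|$, where $\ell=1+\max_a(\|V_a\|+\|\mathcal LRt_a\|)$.

Every fixed moment of $\ell$ is $\lesssim1$. Indeed, by Eq. (6) the sampled part of $\mathcal LX$ has norm at most $L^2\sqrt{2r}\|X\|_2$. For the Gaussian part, condition on $\Omega$, apply (T1) with $\varsigma^2\le\nu m\|Rt_a\|_2^2/d\lesssim1$, and take a union bound over $a$.

The Mecke formula and Taylor's theorem now give

$$\begin{aligned}\mathbb E\Phi'[H]&=m\,\mathbb E\,\mathbb E_a\,z_a\Phi'(H_s+\Delta_a)[V_a]\\&=m\,\mathbb E\,\mathbb E_a\Big(z_a\Phi'[V_a]+uz_a^2\Phi''[V_a,V_a]-z_a^2\Phi''[V_a,\mathcal LRt_a]\Big)+O(d^{-c}).\end{aligned}$$

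The remainder is $\lesssim m\,\mathbb E(\ell^2\,\mathbb E_a|y_a|^3)\lesssim d^{-1/2}$.

We may replace $z_a$ by $\kappa y_a$ at cost $O(d^{-c})$. This follows from $|z_a-\kappa y_a|\le|y_a||q_a-q|$ and Hölder's inequality, with Lemma 2 and Eqs. (9) and (10). The first term then vanishes by Eq. (10), and the second equals $uQ$. The third is $-\kappa^2(uJ_1+wJ_2)$, where

$$J_1=m\,\mathbb E\,\mathbb E_a\sum_{b\in\Omega}y_a^2K_{ab}\Phi''[V_a,V_b],\qquad J_2=m\,\mathbb E\,\mathbb E_a\,y_a^2\Phi''[V_a,\Xi Rt_a].$$

*Step 3: the terms caused by dependence.* Let $\|\cdot\|_{\rm rms}$ be the root mean square over $\Omega$, $\gamma$ and independent uniform labels $a,b$. Averaging first over $b$ and using Eq. (9), we have

$$\|y_a^2K_{ab}\|_{\rm rms}\lesssim d^{-3/2}.\tag{13}$$

Gaussian integration by parts gives

$$J_2=w\kappa^2m^2\,\mathbb E\,\mathbb E_{a,b}\,y_a^2K_{ab}\,y_b\Phi'''[V_a,V_b,V_b].$$

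By Eq. (10), applied in $a$, we have $\|y_b\Phi'''[V_a,V_b,V_b]\|_{\rm rms}\lesssim d^{-1}$. Hence $|J_2|\lesssim d^{-1/2}$.

For $J_1$, apply the Mecke formula in $b$:

$$J_1=m^2\,\mathbb E\,\mathbb E_{a,b}\,p_{ab}f_{ab}^{+b},\qquad p_{ab}=\frac{(y_a-z_bK_{ab})^2K_{ab}}{1+q_b},\qquad f_{ab}=\Phi''[V_a,V_b].$$

Split the integrand as

$$\kappa y_a^2K_{ab}f_{ab}+\kappa y_a^2K_{ab}(f_{ab}^{+b}-f_{ab})+(p_{ab}-\kappa y_a^2K_{ab})f_{ab}^{+b}.$$

The first part has zero average over $b$, by Eq. (10).

For fixed $b$, the difference $f_{ab}^{+b}-f_{ab}$ is a linear functional of $V_a$ with norm $\lesssim\ell|y_b|$. Its root mean square is therefore $\lesssim d^{-1}$. By Eq. (13), the second part contributes $\lesssim d^{-1/2}$ to $J_1$.

For the third part, Eq. (10) gives $\|f_{ab}^{+b}\|_{\rm rms}\lesssim d^{-1/2}$, and

$$|p_{ab}-\kappa y_a^2K_{ab}|\lesssim y_a^2|K_{ab}||q_b-q|+(y_a^2+y_b^2)K_{ab}^2.$$

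By Eq. (9) and Lemma 2, the two terms on the right have root mean squares $\lesssim d^{-3/2-c}$ and $\lesssim d^{-2}$. The third part thus contributes $O(d^{-c})$. This proves Eq. (11). ∎

### E. The spectrum of $H$

Fix $\omega\in\mathbb C$ with $\operatorname{Im}\omega>0$ and $|\omega|<1/\sigma_0$. Put $\zeta=-1/\omega-\bar\sigma^2\omega$. Then $\operatorname{Im}\zeta$ has a positive limit, and $\omega=\int(x-\zeta)^{-1}d\mu(x)$ for the semicircle law $\mu$ of variance $\bar\sigma^2$. Define

$$G(X)=(X-\zeta)^{-1},\qquad\Psi(X)=|\operatorname{tr}G-\omega|^2+\mathbb E_a|\operatorname{tr}(W_aGW_aG)-\omega^2|^2.$$

**Lemma 4.** *W.h.p. $\|H\|\le2\sigma_0+o(1)$. Also, $\mathbb E\Psi(H)\le d^{-c}$.*

*Proof.* We first reduce to $H'$. The function $\Psi$ and its first three derivatives are bounded, so Proposition 3 applies to it. For the norm, take $\beta=\log^2d$ and use

$$\beta^{-1}\log\operatorname{Tr}(e^{\beta X}+e^{-\beta X})=\|X\|+O(1/\log d).$$

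Duhamel's formula and Hölder's inequality bound the $j$th derivative of the left side by $C\beta^{j-1}$. Proposition 3 thus applies to its composition with any fixed smooth step function. It remains to prove both claims for $H'$.

Condition on $\Omega$. By Lemma 2, we may assume $|\sigma^2-\bar\sigma^2|\le d^{-c}$, which fails with probability at most $d^{-c}$. We have $H'=\Pi(\sum_a\gamma_ac_aW_a)\Pi$ with $c_a=\kappa\sqrt m\,y_a/d$, and

$$\sum_ac_a^2=\sigma^2,\qquad\sum_ac_a^4\lesssim d^{-2}.$$

The labels with $c_a^2>d^{-3/2}$ carry total weight $\sum c_a^2\lesssim d^{-1/2}$. By (T1), deleting them changes the matrix by at most $d^{-c}$ in expected norm. Let $X$ be the sum of $\gamma_ac_aW_a$ over the remaining labels.

Compression by $\Pi$ does not increase the norm. It changes $G$ by a bounded matrix of rank at most $2r$, and so changes $\Psi$ by $O(r/d)$. We may therefore work with $X$.

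Let $\Sigma=\mathbb EX^2$. The Cauchy–Schwarz inequality and Eq. (2) give

$$\Big\|\sum c_a^2(W_a^2-I)\Big\|\le\Big(\sum c_a^4\Big)^{1/2}d^{1-c_0/2}\le d^{-c}.$$

Hence $\|\Sigma-\bar\sigma^2I\|\le d^{-c}$. Orthogonality gives $v^2=d\max c_a^2\le d^{-1/2}$. The norm bound follows from (T2) and the Gaussian Poincaré bound $\operatorname{Var}\|X\|\le v^2$.

Next add $(\|\Sigma\|I-\Sigma)^{1/2}\otimes s'$ to $X_{\rm free}$, where $s'$ is a new free semicircular element. This perturbation has norm at most $d^{-c}$, and afterwards the squares of the coefficients sum to $\|\Sigma\|I$. By the noncrossing pairing formula, the matrix-valued moments are then $I$ times the semicircle moments of variance $\|\Sigma\|$. Thus (T2) gives

$$\|\mathbb EG-\omega I\|\le d^{-c}.\tag{14}$$

Consider $\operatorname{tr}(W_aGW_aG)$, and $\operatorname{tr}(MG)$ for a fixed $M$ of bounded norm. The derivative of either in $\gamma_b$ has the form $c_b\operatorname{tr}(W_bM')$, where $M'$ is bounded and independent of $b$. By the Gaussian Poincaré inequality and Eq. (1), both have variance $O(d^{-3/2})$.

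It remains to compute the mean of $\operatorname{tr}(W_aGW_aG)$. Let $G^\circ=G-\mathbb EG$, and let $\tilde G^\circ$ be an independent copy. If $\mathbb F$ is the swap operator, then

$$\operatorname{tr}(W_aG^\circ W_aG^\circ)=\operatorname{Tr}\big[(W_a\otimes W_a/d)(G^\circ\otimes G^\circ)\mathbb F\big].$$

The matrices $W_a\otimes W_a/d$ are orthonormal, so Bessel's inequality gives

$$\mathbb E_a\big|\mathbb E\operatorname{tr}(W_aG^\circ W_aG^\circ)\big|^2\le\frac{\|\mathbb E\,G^\circ\otimes G^\circ\|_2^2}{d^2}\le\mathbb E|\operatorname{tr}(\tilde G^{\circ\dagger}G^\circ)|^2=O(d^{-3/2}).$$

Together with Eq. (14) and the variance bounds, this yields $\mathbb E\Psi(X)\le d^{-c}$. ∎

### F. Proof of Theorem 1(a)

Use Case I with $6<\alpha<6+\varepsilon$. Add an independent Poisson list $\Omega'$ of mean $\delta rd$, where $0<\delta<6+\varepsilon-\alpha$. Let $\mathcal A'$ be its data map, and let $\bar{\mathcal A}$ be the data map of the two lists together. By Eq. (6), w.h.p. $\|\bar{\mathcal A}X\|_2\le\bar L\|X\|_1$ for all Hermitian $X$, with a deterministic $1\le\bar L\lesssim1$.

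We first show that, for a deterministic $1\le\lambda\lesssim1$, w.h.p.

$$\|X\|_2\le\lambda\|\bar{\mathcal A}X\|_2\qquad(X\in T).\tag{15}$$

By Eq. (7), the vectors $t_a$ satisfy the hypothesis of (T4) with some $1\le h\lesssim1$. Let $\eta_1=(h\log d)^{-2}$, and let $T_0$ be spanned by the eigenvectors of $S$ with eigenvalue at most $\eta_1$. The proof of Lemma 2 gives $\mathbb E\operatorname{Tr}_T(S+\eta_1)^{-1}=O(d)$. Hence, w.h.p.,

$$\dim T_0\le2\eta_1\operatorname{Tr}_T(S+\eta_1)^{-1}\le\frac{d}{h^2\log d}.$$

Apply (T4) to $\Omega'$ on $T_0$. W.h.p. it gives $\|\mathcal A'X_0\|_2^2\ge\delta\|X_0\|_2^2/4$ for all $X_0\in T_0$. Now write $X\in T$ as $X_0+X_1$ with $X_0\in T_0$ and $X_1\perp T_0$. Then

$$\sqrt{\eta_1}\|X_1\|_2\le\|\mathcal AX\|_2,\qquad\tfrac12\sqrt\delta\,\|X_0\|_2\le\|\mathcal A'X\|_2+\bar L\sqrt{2r}\|X_1\|_2.$$

These inequalities prove Eq. (15).

We finish with an approximate dual certificate, as in Ref. [2]. Choose $\eta=(\lambda\bar L\log d)^{-2}$ and set

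$$Y=\sum_{a\in\Omega}y_aW_a=P-\eta\phi+H.$$

Since $\alpha>6$, Lemmas 2 and 4 give w.h.p.

$$\|\mathcal A\phi\|_2^2+\eta\|\phi\|_2^2=\operatorname{Tr}\phi\le1,\qquad\|H\|\le\frac2{\sqrt{\alpha-2}}+o(1)\le1-c.$$

Let $X=\tau-\rho$, $X_\perp=\Pi X\Pi$ and $X_T=X-X_\perp$. Equation (15) implies

$$\|X_T\|_2\le\lambda\big(\|\bar{\mathcal A}X\|_2+\bar L\|X_\perp\|_1\big).\tag{16}$$

Pinching does not increase the trace norm, so

$$\begin{aligned}\|\tau\|_1-1&\ge\langle P,X\rangle+\|X_\perp\|_1\\&=\langle Y,X\rangle+\eta\langle\phi,X_T\rangle-\langle H,X_\perp\rangle+\|X_\perp\|_1\\&\ge-\|\bar{\mathcal A}X\|_2-\sqrt\eta\,\|X_T\|_2+c\|X_\perp\|_1\\&\ge-2\|\bar{\mathcal A}X\|_2+(c-1/\log d)\|X_\perp\|_1.\end{aligned}$$

This bounds $\|X_\perp\|_1$. Equation (16) and $\|X_T\|_1\le\sqrt{2r}\|X_T\|_2$ then give Eq. (4). ∎

### G. Proof of Theorem 1(b) and (c)

For (b), use Case I with $\max(2,6-\varepsilon)<\alpha<6$. For (c), use Case II with $\max(0,4-\varepsilon)<\alpha<4$. In both cases $\sigma_0/2<\theta$. We can therefore choose $\omega$ in Appendix E so that

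$$\operatorname{Re}\omega<0,\qquad\frac1{2|\operatorname{Re}\omega|}<\theta.$$

Let $G=G(H)$. We claim that its data are nearly proportional to those of $\phi$:

$$\mathbb E\sum_{a\in\Omega}\big|\operatorname{tr}(W_aG)+\omega^2y_a\big|^2\le d^{-c}.\tag{17}$$

Use Eq. (12) with $u=1$ and $w=0$, and expand the resolvent:

$$\operatorname{tr}(W_aG^{+a})+\omega^2z_a=\operatorname{tr}(W_aG)+z_a\big[\omega^2-\operatorname{tr}(W_aGV_aG)\big]+z_a\xi_a+O(\ell^2y_a^2).$$

Here $\xi_a=\sum_{b\in\Omega}K_{ab}\operatorname{tr}(W_aGV_bG)$. By the Mecke formula, it suffices to show that each of the four terms has mean square at most $d^{-1-c}$.

1. Equation (1) gives $\mathbb E_a|\operatorname{tr}W_aG|^2=O(d^{-2})$.
2. The bracket is bounded, and replacing $V_a$ by $W_a$ changes it by $O(r/d)$. Its fourth moment is thus at most $d^{-c}$ by Lemma 4. Apply the Cauchy–Schwarz inequality and Eq. (9).
3. We have $|\xi_a|\le C\ell$ and $\sum_{b\in\Omega}K_{ab}^2\lesssim1$, the latter because $RSR\preceq R$ in Case I. The Cauchy–Schwarz inequality in $b$ and Eq. (1) give $\mathbb E_a|\xi_a|^2\lesssim\#\Omega/d^2$. Therefore $\mathbb E\,\mathbb E_ay_a^2|\xi_a|^2\lesssim d^{-3/2}$.
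4. The remainder has mean square $\lesssim d^{-2}$ by Eq. (9).

This proves Eq. (17). Since $\operatorname{Im}\omega^2<0$, the matrix

$$Z=\frac{G-G^\dagger}{2i\,d\,|\operatorname{Im}\omega^2|}\succeq0$$

has residuals $e_a=y_a-\operatorname{Tr}W_aZ$ with $\sum_{a\in\Omega}e_a^2\le d^{-c}$ w.h.p. Also $\|Z\|=O(1/d)$, and Lemma 4 gives $\operatorname{Tr}Z\to1/(2|\operatorname{Re}\omega|)$ in probability. Hence $\beta=\operatorname{Tr}\phi-\operatorname{Tr}Z$ tends in probability to a positive constant.

Summing over distinct sampled labels, define

$$Z'=Z+\frac1d\sum_ae_aW_a+\frac\beta dI.$$

By Eq. (6), the middle term has norm $o(1/d)$ w.h.p., so $Z'\succ0$. W.h.p. the identity is not sampled. Then $\mathcal AZ'=\mathcal A\phi$ and $\operatorname{Tr}Z'=\operatorname{Tr}\phi$ hold exactly.

In Case II we have $\phi=\rho$, so $Z'$ is the state required in (c).

In Case I, $\tau=\rho+s(Z'-\phi)$ has unit trace and the same data as $\rho$. For small $s>0$, its block on the support of $\rho$ is positive definite. The Schur complement of that block is $s\Pi Z'\Pi+O(s^2)$, which is also positive definite. Thus $\tau$ is a full-rank state, proving (b). ∎

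### H. Proof of Theorem 2

*Part (a).* We adapt the coupon-collector obstruction for matrix completion [18]. Fix $\beta>0$ so small that

$$(1+\beta)(2+\beta)^N\le(1+\varepsilon)2^N,\qquad4N3^N\beta\le1.$$

Use a Poisson list with rate $p=(1+\beta)m/d^2$ per label.

For a string $x\in\{0,\dots,k-1\}^N$, let $\mathcal N_x$ be the set of labels with $W_a|x\rangle\notin\mathbb C|x\rangle$. For such a label, no factor annihilates its $|x_i\rangle$, and at least one factor is off-diagonal. Call $x$ *hidden* if no label of $\mathcal N_x$ is sampled. This has probability $\pi_x=e^{-p\,\#\mathcal N_x}$.

Let $E$ be the set of strings whose coordinates all lie among the top $\lceil\beta k\rceil$ levels. At most $\beta k+2$ diagonal factors are nonzero on such a level. Exactly $2(k-1)$ off-diagonal factors are nonzero on a given level, and exactly two are nonzero on both of two given levels. For distinct $x,x'\in E$ and large $k$, it follows that

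$$\#\mathcal N_x\le(2+\beta)^Nd,\qquad\#(\mathcal N_x\cap\mathcal N_{x'})\le3^N\beta d.$$

If $x$ and $x'$ differ in every coordinate, the intersection has at most $2N(k+2)^{N-1}$ elements. The first bound gives

$$\pi_x\ge\pi_*:=e^{-(1+\varepsilon)2^Nm/d}\ge d^{-1+\varepsilon^2}.$$

Let $U$ be the average of $1_{\{x\text{ hidden}\}}/\pi_x$ over $x\in E$. Then $\mathbb EU=1$, and $\mathbb EU^2$ is the average of $e^{p\,\#(\mathcal N_x\cap\mathcal N_{x'})}$ over pairs. There are three kinds of pairs.

- Equal pairs contribute $O(d^{-\varepsilon^2})$.
- Distinct pairs that share a coordinate form a fraction $O(1/k)$, and each has weight at most $\sqrt k$.
- All other pairs have weight $1+o(1)$.

Thus $U\to1$ in probability. W.h.p. the set $B$ of hidden strings in $E$ has $\#B\ge\frac12\beta^N\pi_*d$, which tends to infinity.

Let $P_B$ project onto these strings. It commutes with every sampled observable, so $\psi'=(I-2P_B)\psi$ has the same data as $\psi$. Since $B$ is independent of $\psi$, the weight $\mu=\|P_B\psi\|_2^2$ equals $(1+o(1))\#B/d$ w.h.p. In particular $\mu\le1/2$. The infidelity is $4\mu(1-\mu)\ge\frac12\beta^N\pi_*$, which proves (a).

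*Part (b).* We combine a truncation with the max-norm complexity bound of Srebro and Shraibman [19]. It suffices to treat $m=\lceil C_0d\rceil$ independent labels. Put $K=(m/d)^{1/4}$. Constants below depend only on $N$ and $\varepsilon$, and not on $C_0$.

For any state $\tau$, define

$$B=\{x:\tau_{xx}+\rho_{xx}>K/d\},\qquad\Delta=(I-P_B)(\tau-\rho)(I-P_B),\qquad\delta_a=\sqrt d\operatorname{Tr}W_a\Delta.$$

Then $\#B\le2d/K$ and $\mathbb E_a\delta_a^2\le4$.

Let $\mathcal O$ be the set of labels whose factors are all off-diagonal. It contains a fraction $1-o(1)$ of all labels. For $a\in\mathcal O$, the matrix $\sqrt d\,W_a$ has $2^N$ nonzero entries, each of modulus $2^{-N/2}d$. Say that $a\in\mathcal O$ *meets* $B$ if one of these entries lies in a row of $B$. Such labels form a fraction at most $2^{N+1}/K$.

Next we bound sampling errors uniformly in $\tau$. The matrix $\Delta$ is a difference of two positive semidefinite matrices with diagonal entries at most $K/d$. By Grothendieck's inequality, it lies in $CK/d$ times the convex hull of the matrices $uv^\dagger$ with $u,v\in\{\pm1,\pm i\}^d$. Thus $a\mapsto1_{\mathcal O}(a)\delta_a$ lies in the convex hull of at most $16^d$ fixed functions bounded by $CK$.

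By symmetrization, contraction and the finite-class maximal inequality, the sample averages of $1_{\mathcal O}\min(|\delta_a|,1)$ have expected uniform error at most $CK\sqrt{d/m}=C/K$. The same bound holds for the $2^d$ indicators of meeting a set $B$.

If $\tau$ matches the data, then $\delta_a=0$ for every sampled $a\in\mathcal O$ that does not meet $B$. By Markov's inequality, with probability at least $1-\varepsilon/2$ all such $\tau$ satisfy

$$\xi:=\mathbb E_a\min(|\delta_a|,1)\le C/K+o(1).$$

Splitting at $|\delta_a|=1$ and using Hölder's inequality gives $\mathbb E_a|\delta_a|^{4/3}\le\xi+4^{2/3}\xi^{1/3}$.

Put $b_a=\sqrt d\langle\psi|W_a|\psi\rangle$, and write $\psi=g/\|g\|_2$ with $g$ standard complex Gaussian. For $a\ne0$, diagonalizing the traceless matrix $W_a$ gives $\mathbb E\langle g|W_a|g\rangle^4\le Cd^2$. Since $\|g\|_2$ is independent of $\psi$, we get $\mathbb E_\psi b_a^4\le C$. Also $\mathbb E\sum_x|\psi_x|^4\le2/d$. With probability at least $1-\varepsilon/2$, therefore,

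$$\mathbb E_a1_{\{a\ne0\}}b_a^4\le C,\qquad\|P_B\psi\|_2^4\le\#B\sum_x|\psi_x|^4\le C/K.$$

By Eq. (1), $\operatorname{Tr}\rho\Delta=\mathbb E_ab_a\delta_a$, and the label $0$ contributes at most $1/d$. Hölder's inequality gives $|\operatorname{Tr}\rho\Delta|\le C\xi^{1/4}+1/d$. Finally,

$$1-\langle\psi|\tau|\psi\rangle\le|\operatorname{Tr}\rho\Delta|+2\|P_B\psi\|_2\le CK^{-1/4}+o(1).$$

This is below $\varepsilon$ when $C_0$ and $k$ are large enough. ∎
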